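# The Next-to-Minimal Coleman-Weinberg Model Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a theory without mass parameters the mass of one scalar, the scalon, is calculable. For the standard model (SM) extended by a singlet and a U(1)$_X$ gauge symmetry, this prediction has been available at one loop. We derive the complete two-loop pole mass of the scalon in closed form, for a general gauge-Yukawa theory and explicitly for this model. Gauge couplings, scalar mixing and external momentum are all included, and no two-loop integral is needed. For small mixing we obtain a formula valid to all orders in the SM couplings and evaluate its leading three-loop terms. In this limit the electroweak vacuum is a local minimum if and only if the U(1)$_X$ boson is heavier than a critical mass, which is about 238 GeV for $M_t=173.1$ GeV.

---

If a classical Lagrangian contains no scale, all masses must come from quantum corrections. Coleman and Weinberg showed how this happens [1], and Gildener and Weinberg extended the mechanism to several scalar fields [2]. The vacuum lies near a flat direction of the tree-level potential, at a distance $\rho$ from the origin. The excitation along this direction, the scalon, has mass

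$$M_s^2=\frac{2\kappa}{\rho^2}\sum_i n_i x_i^2,\qquad \kappa\equiv\frac1{16\pi^2}. \tag{1}$$

Here $x_i$ are the squared masses of the other particles, and $n_i$ counts their degrees of freedom, negatively for fermions.

The top quark makes eq. (1) negative in the SM. Hempfling repaired this with a singlet and a U(1)$_X$ gauge boson [3]. He computed the spectrum at one loop and, with the inputs of 1996, found $M_X\gtrsim250$ GeV. Later studies of this model and its relatives [4–8] also use one-loop masses. At that order it is undecided whether the $x_i$ are running masses or pole masses. With measured SM inputs, the resulting lower limit on $M_X$ is 226 GeV in the first case and 241 GeV in the second.

Several results beyond one loop exist. Kang obtained the two-loop mass ratio in massless scalar electrodynamics [9], whose potential was revisited in ref. [10]. Foot, Kobakhidze and Volkas used the renormalization group (RG) to find the two-loop mass when the sum in eq. (1) is tuned to zero [11]. Two-loop corrections in extended Higgs sectors were computed in refs. [12,13], without electroweak gauge couplings and external momentum. Slavich recently pointed out that these calculations also miss a numerically important mixing term [14]. General two-loop self-energies are available in terms of two-loop integrals [15], but we know of no complete two-loop counterpart of eq. (1).

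This letter supplies that formula, eq. (13), and evaluates it for the model of ref. [3], eqs. (17)–(20). We then carry the lower limit on $M_X$ to three loops, eqs. (22) and (27). The main tool is the familiar fact that the RG determines the logarithms in the effective potential [16].

The tree-level potential of the model is

$$V_0=\lambda_1(\phi^\dagger\phi)^2+\lambda_2(S^\dagger S)^2+\lambda_3(\phi^\dagger\phi)(S^\dagger S), \tag{2}$$

and $D_\mu S=(\partial_\mu+ieX_\mu)S$, so that $e=g_X/2$ in the notation of ref. [3]. Kinetic mixing is forbidden by $S\to S^*$, $X\to-X$. We neglect all Yukawa couplings except $y\equiv y_t$, and use the $\overline{\rm MS}$ scheme and Landau gauge. For backgrounds $v/\sqrt2$ and $w/\sqrt2$ of $\phi$ and $S$ we set $\rho^2=v^2+w^2$ and $r=\tan^2\theta=v^2/w^2$. The squared masses are

$$x_t=\tfrac12y^2v^2,\quad x_W=\tfrac14g^2v^2,\quad x_Z=\tfrac14(g^2+g'^2)v^2,\quad x_X=e^2w^2,\quad x_h=\partial_\perp^2V_0, \tag{3}$$

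with $n_i=-12,6,3,3,1$. The derivative $\partial_\perp$ is taken along the fixed vector $(\cos\theta,-\sin\theta)$. At a stationary point we have, up to $O(\kappa)$,

$$\lambda_1=\lambda,\qquad\lambda_2=r^2\lambda,\qquad\lambda_3=-2r\lambda,\qquad\text{where}\quad\lambda\equiv\frac{x_h}{2v^2(1+r)}. \tag{4}$$

We expand RG functions as $\beta=\sum\kappa^k\beta^{(k)}$. The one-loop anomalous dimensions are $\gamma_\phi=3y^2-\frac94g^2-\frac34g'^2$ and $\gamma_S=-3e^2$. The general two-loop results [17] give

$$\begin{aligned}
\beta_1^{(2)}&=\beta_{\rm SM}^{(2)}-10\lambda_1\lambda_3^2-4\lambda_3^3+8e^2\lambda_3^2,\\
\beta_2^{(2)}&=-240\lambda_2^3-20\lambda_2\lambda_3^2-8\lambda_3^3+4\lambda_3^2(3g^2+g'^2-3y^2)+112e^2\lambda_2^2+\tfrac{316}3e^4\lambda_2-\tfrac{208}3e^6,\\
\beta_3^{(2)}&=\lambda_3\big[\gamma_m^{(2)}-40\lambda_2^2-\lambda_3(72\lambda_1+48\lambda_2+11\lambda_3)\\
&\qquad+\lambda_3(3g^2+g'^2-12y^2+4e^2)+64e^2\lambda_2+\tfrac{86}3e^4\big].
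\end{aligned} \tag{5}$$

Here $\beta_{\rm SM}$ and $\gamma_m=d\ln m^2/d\ln\mu$ belong to the quartic coupling and the mass parameter of the SM. Only one combination of them will be needed:

$$\begin{aligned}
\beta^{(2)}_{\rm SM}-2\lambda\gamma_m^{(2)}&=P+\lambda(24y^4+9g^4+6g^2g'^2+3g'^4)-12\lambda^2(3g^2+g'^2)-192\lambda^3,\\
P&=30y^6-y^4(32g_3^2+\tfrac83g'^2)-y^2(\tfrac94g^4-\tfrac{21}2g^2g'^2+\tfrac{19}4g'^4)\\
&\quad+\tfrac{305}{16}g^6-\tfrac{289}{48}g^4g'^2-\tfrac{559}{48}g^2g'^4-\tfrac{379}{48}g'^6 .
\end{aligned} \tag{6}$$

The derivation of the mass formula does not depend on the model. Consider any renormalizable theory without dimensionful parameters, with $V_0=\frac14\lambda_{abcd}\Phi^a\Phi^b\Phi^c\Phi^d$. Let $\Phi=\rho\,\hat n$ be a stationary point of $V=V_0+\kappa V_1+\kappa^2V_2+\dots$, so that $\partial_aV_0=O(\kappa)$. We assume that the scalon and the Goldstone bosons are the only scalars that are massless at leading order. The one-loop potential is

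$$V_1=\tfrac14\sum_in_ix_i^2(L_i-c_i),\qquad L_i=\ln(x_i/\mu^2), \tag{7}$$

with $c_i=\frac56$ for vectors and $c_i=\frac32$ otherwise.

Define the commuting operators $D=\Phi^a\partial_a$ and $R=\beta\cdot\partial_{\rm couplings}-(\gamma\Phi)^a\partial_a=\sum\kappa^kR_k$. Dimensional analysis gives $(D-4+\mu\partial_\mu)V=0$, and RG invariance gives $(\mu\partial_\mu+R)V=0$. Hence

$$(D-4)V_1=R_1V_0=\tfrac12\sum_in_ix_i^2\equiv B,\qquad (D-4)V_2=R_2V_0+R_1V_1 . \tag{8}$$

At a stationary point the Hessian $V_{ab}$ satisfies

$$V_{ab}\Phi^b=\partial_a(D-4)V,\qquad V_{ab}\Phi^a\Phi^b=D(D-4)V. \tag{9}$$

Thus the entire scalon row of the mass matrix follows from eq. (8). In particular,

$$D(D-4)V=4\kappa B+\kappa^2\left(4R_2V_0+4R_1V_1+R_1B\right)+\dots$$

Writing $\dot x_i\equiv R_1x_i$, we have $R_1V_1=\frac12\sum n_ix_i\dot x_i(L_i-c_i+\frac12)$ and $R_1B=\sum n_ix_i\dot x_i$. The anomalous dimensions in $R_2V_0$ multiply $\partial_aV_0=O(\kappa)$ and can be dropped. Therefore $V_{ab}\Phi^a\Phi^b=N+O(\kappa^3)$, where

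$$N=2\kappa\sum_in_ix_i^2+\kappa^2\Big[\beta^{(2)}_{abcd}\Phi^a\Phi^b\Phi^c\Phi^d+2\sum_in_ix_i\dot x_i(L_i+1-c_i)\Big]. \tag{10}$$

The $x_i$ are evaluated at the stationary point of the full potential, and all error estimates are understood up to powers of $\ln\kappa$. The scalon and the Goldstone bosons have $x_i=O(\kappa)$. They contribute to eq. (10) only at order $\kappa^3$, so there is no infrared problem and the sums can be restricted to massive fields.

The pole mass also depends on the external momentum. Since $p^2=O(\kappa)$ at the pole, only the term linear in $p^2$ of the one-loop self-energy is required. By scale invariance the scalon couples diagonally to the mass eigenstates, through $\partial x_i/\partial\rho=2x_i/\rho$.

We use Euclidean momenta $k$ and $q=k+p$ in $d=4-2\epsilon$ dimensions, with the loop factor removed from the measure. Let

$$J=\int\frac1{(k^2+x)(q^2+x)}=\frac1\epsilon-L-\frac{p^2}{6x}+\dots$$

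In units of $\kappa x/\rho^2$, the momentum-dependent graphs and their renormalized $p^2$ terms are

$$\begin{aligned}
\text{real scalar:}&\quad-2xJ&&\to\ \tfrac13p^2,\\
\text{Dirac fermion:}&\quad(8x+2p^2)J&&\to\ -(2L+\tfrac43)p^2,\\
\text{two vectors:}&\quad-2x\int\frac{d-2+(k\cdot q)^2/(k^2q^2)}{(k^2+x)(q^2+x)}&&\to\ \tfrac52p^2,\\
\text{vector and Goldstone:}&\quad-4\int\frac{p^2-(p\cdot k)^2/k^2}{(k^2+x)\,q^2}&&\to\ (3L-\tfrac52)p^2 .
\end{aligned} \tag{11}$$

The last two lines add up to the known result of scalar electrodynamics [18]. The kinetic term of the scalon is therefore multiplied by

$$Z=1+\frac\kappa{\rho^2}\sum_in_ix_iz_i, \tag{12}$$

where $z_i=\frac13$, $\frac12L_i+\frac13$ and $L_i$ for scalars, fermions and vectors, respectively.

By eq. (9), the element that mixes the scalon with a massive scalar $k$ is $\kappa\,\partial_kB/\rho$. Its momentum dependence is $O(\kappa^2)$, which affects the pole at $O(\kappa^3)$. Eliminating the massive scalars from the inverse propagator gives

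$$\boxed{\,Z\rho^2M_s^2=N-\kappa^2\sum_k\frac{(\partial_kB)^2}{x_k}+O(\kappa^3).\,} \tag{13}$$

This is the two-loop generalization of eq. (1). The constant part of $V_2$ does not appear, and $\beta^{(2)}_{abcd}$ is the only two-loop input. The formula also covers the scale-invariant two-doublet model, where it contains the gauge, momentum and mixing effects noted as missing in ref. [14].

We now return to the model (2). With $U\equiv6x_W^2+3x_Z^2-12x_t^2$, the sum over all fields in an arbitrary background is

$$4B=2U+(24\lambda_1^2+\lambda_3^2)v^4+\lambda_3(12\lambda_1+8\lambda_2+4\lambda_3)v^2w^2+(20\lambda_2^2+2\lambda_3^2+6e^4)w^4. \tag{14}$$

Commuting $R_1$ through two derivatives gives $R_1\partial_a\partial_bV_0=\partial_a\partial_bB+(\gamma_a+\gamma_b)\partial_a\partial_bV_0$, which determines $\dot x_h$. We differentiate first and then insert eq. (4). The other $\dot x_i$ follow from the one-loop running of the gauge and Yukawa couplings:

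$$\begin{aligned}
\partial_\perp B&=\frac K{\rho\sqrt r},\qquad K=2U-6rx_X^2+3(1-r)x_h^2,\\
\dot x_h&=\frac{6U+18r^2x_X^2+(15-16r+13r^2)x_h^2}{r\rho^2}+2x_h\frac{\gamma_\phi+r\gamma_S}{1+r},\\
\dot x_t&=(3y^2-16g_3^2-\tfrac43g'^2)x_t,\qquad \dot x_X=\tfrac{20}3e^2x_X,\\
\dot x_W&=-(\tfrac{19}3g^2+2\gamma_\phi)x_W,\qquad \dot x_Z=\tfrac1{12}(41g'^4-19g^4)v^2-2\gamma_\phi x_Z .
\end{aligned} \tag{15}$$

Equations (4)–(6) give $\beta_1^{(2)}v^4+\beta_3^{(2)}v^2w^2+\beta_2^{(2)}w^4=b_2v^4-\frac{208}3e^2x_X^2$, with

$$\begin{aligned}
b_2={}&P+\lambda(24y^4+9g^4+6g^2g'^2+3g'^4+48e^4)\\
&+4\lambda^2(1+r)(3g^2+g'^2-12y^2+4re^2)-32\lambda^3(1+r)^2(6-5r+5r^2).
\end{aligned} \tag{16}$$

Consequently,

$$\begin{aligned}
N={}&2\kappa(3x_X^2+x_h^2+U)+\kappa^2\Big[b_2v^4+e^2x_X^2(40L_X-\tfrac{188}3)+2x_h\dot x_h(L_h-\tfrac12)\\
&-24x_t\dot x_t(L_t-\tfrac12)+12x_W\dot x_W(L_W+\tfrac16)+6x_Z\dot x_Z(L_Z+\tfrac16)\Big],
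\end{aligned} \tag{17}$$

$$Z\rho^2=\rho^2+\kappa\big[3x_XL_X+6x_WL_W+3x_ZL_Z-x_t(6L_t+4)+\tfrac13x_h\big], \tag{18}$$

$$\boxed{\,M_s^2=a-\frac{b^2}{M_h^2-a},\qquad a=\frac N{Z\rho^2},\qquad b=\frac{\kappa K}{\rho^2\sqrt r}.\,} \tag{19}$$

In eq. (19) we have replaced the denominator $x_h$ of eq. (13) by $M_h^2-a$, where $M_h$ is the pole mass of the other scalar. For $M_s^2\ll M_h^2$ this is a three-loop change. Its purpose is to cover also the region $M_s\gtrsim M_h$, which corresponds to $r\lesssim\kappa$ with $e=O(1)$.

In that region, in units of $w$, one has $a\sim\kappa$, $b\sim\kappa\sqrt r$ and $M_h^2\sim r$. Loops without an $X$ boson contribute only $O(\kappa^3)$ to the scalon self-energy. Loops with an $X$ boson can still be expanded in $p^2/x_X=O(\kappa)$. Hence $a$ keeps its accuracy. The remaining momentum dependence changes $b$ and the Higgs residue by relative amounts $O(\kappa)$. The two poles are then the eigenvalues of a constant symmetric $2\times2$ matrix with first row $(a,b)$. Requiring one of them to be $M_h^2$ gives eq. (19) for the other. We assume here that the Higgs boson is mostly doublet, $|M_h^2-a|\gtrsim|b|$.

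It remains to fix the overall scale by the pole mass $M_X$. In the $X$ self-energy, the scalar–Goldstone graph cancels the $1/k^2$ part of the vector propagator in the scalar–vector graph. Adding the seagull graph and introducing a Feynman parameter, we find

$$\begin{aligned}
M_X^2&=x_X+\kappa e^2\left[\cos^2\theta\,F(M_s^2)+\sin^2\theta\,F(x_h)\right],\\
F(z)&=z\Big(\ln\frac z{\mu^2}-1\Big)+\int_0^1d\alpha\Big[(4x_X-2\delta)\ln\frac\delta{\mu^2}+2\delta\Big],\qquad\delta=\alpha^2x_X+(1-\alpha)z .
\end{aligned} \tag{20}$$

In particular $F(0)=x_X(\frac{10}3L_X-\frac{62}9)$. We have kept $M_s$ in the argument because $F(z)-F(0)=O(\sqrt z)$.

Equation (20) and the two stationarity conditions of $V_0+\kappa V_1$ determine $v$, $w$ and $\lambda_2$ to the required accuracy. What is left is a relation among pole masses and $\overline{\rm MS}$ couplings, which is gauge independent to this order by the Nielsen identities [19]. For $r\lesssim\kappa$, away from degeneracy, it simplifies to

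$$M_s^2=m_0^2\Big[1-\frac{rM_h^2}{M_h^2-m_0^2}\Big],\qquad m_0^2=6\kappa e^2M_X^2\Big[1-\frac{32}9\kappa e^2+O(\kappa^{3/2})\Big], \tag{21}$$

with $e=e(M_X)$. The case $r=0$ is the theory of ref. [9]. That paper uses a different definition of the coupling, and we have not converted between the two.

The result can be checked in three ways. First, $N$ and $Z\rho^2$ are separately independent of $\mu$ to this order. For $Z\rho^2$ this tests the logarithms in eq. (11), since $\gamma_\phi v^2+\gamma_Sw^2=6x_t-6x_W-3x_Z-3x_X$.

Second, the purely scalar part of $b_2v^4$ must equal $-2V_{0,ab}V_{0,acd}V_{0,bcd}$. The cubic couplings of $h$ to $hs$, to $hh$ and to the two kinds of Goldstone pairs give

$$-\frac{2x_h^3}{\rho^2}\Big[8+\frac{9(1-r)^2}r+\frac3r+r\Big],$$

which reproduces the last term of eq. (16).

Third, we can apply $D(D-4)$ to two-loop potentials that were computed diagrammatically. In scalar electrodynamics $V_2=e^2x_X^2(\frac52L_X^2-\frac{31}3L_X+\text{const})$ [10], which yields $40L_X-\frac{188}3$. The SM potential of ref. [20] yields

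$$g_3^2x_t^2(384L_t-320)+y^2x_t^2(156-72L_t)+y^2x_tx_h(60-72L_h).$$

Both agree with the corresponding terms of eq. (17).

We turn to the lower limit on $M_X$. The observed Higgs boson is SM-like, so $r$ is small, and we take $w\to\infty$ at fixed $M_X$, $\lambda_2w^4$ and $m^2\equiv\lambda_3w^2/2$. All interactions of the quanta of $S$ and $X$ then vanish as powers of $1/w$. After the other fields are integrated out, $w$ has a canonical kinetic term and the potential

$$\tfrac14\lambda_2w^4+\tfrac34\kappa x_X^2(L_X-\tfrac56)+E(m^2),$$

where $E$ is the vacuum energy of the SM with mass parameter $m^2$. At a stationary point, $w^2M_s^2$ is obtained by applying $w\partial_w(w\partial_w-4)$. Up to $O(1/w^2)$, and to all orders in the SM couplings,

$$w^2M_s^2=6\kappa\,(M_X^4-M_c^4),\qquad-6\kappa M_c^4=\Sigma\equiv4\left[m^4E''(m^2)-m^2E'(m^2)\right]. \tag{22}$$

The vacuum energy is gauge independent [19], and its additive renormalization, proportional to $m^4$, cancels in $\Sigma$. The critical mass $M_c$ is thus a physical constant of the SM. Since $\lambda_2$ can be chosen to make any $w$ stationary, the condition $M_X>M_c$ is sufficient as well as necessary for a minimum with a massive scalon.

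At three loops the Goldstone bosons must be resummed. Let $T=x_t$, $H=m^2+3\lambda_1v^2$, $G=m^2+\lambda_1v^2$, $L=L_t$ and $\ell=\ln(H/T)$. It was shown in ref. [21] that the SM potential takes the form

$$\hat V+\tfrac34\kappa\bar G^2\left[\ln(\bar G/\mu^2)-\tfrac32\right],\qquad\bar G=G+\kappa\Delta+\dots,$$

where $\hat V$ is free of the singular Goldstone logarithms and $\bar G$ vanishes at the minimum. The top quark gives $\Delta=-6y^2T(L-1)$. It follows that $E=\min_v\hat V$.

Now set $D=v\partial_v+2m^2\partial_{m^2}$ and $A=(D-4)\hat V$. On the curve $\hat V_v=0$ we have $(w\,d/dw-4)E=A$ and $w\,d/dw=D-(A_v/\hat V_{vv})\partial_v$. Therefore

$$\Sigma=DA-\frac{A_v^2}{\hat V_{vv}}=\kappa\Sigma_1+\kappa^2\Sigma_2+\kappa^3\Sigma_3+\dots \tag{23}$$

We expand at fixed $v$ and $H$, using $G=-\kappa\Delta$. The first two orders reproduce eq. (13) at $r=0$. That is, $\Sigma_1=2(U+H^2)$, and $\Sigma_2$ is the square bracket of eq. (17) at $r=e=0$, minus $K^2/(v^2H)$.

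In $\Sigma_3$ we set $g=g'=0$ and keep all terms that do not vanish as $\lambda_1\to0$. The required input is the three-loop potential of Martin, eqs. (4.34)–(4.36) of ref. [20]. From its one-, two- and three-loop terms we subtract $\frac34G^2(L_G-\frac32)$, $\frac32\Delta G(L_G-1)$ and $\frac34\Delta^2L_G$, respectively. This leaves

$$\begin{aligned}
\hat V_1={}&-3T^2(L-\tfrac32)+\tfrac14H^2(L+\ell-\tfrac32),\\
\hat V_2={}&g_3^2T^2(24L^2-64L)+y^2T^2(24L-\tfrac92L^2)\\
&+y^2TH(12L-\tfrac92L^2-9\ell L)+y^2TG(\tfrac92L^2-12L)+\dots,\\
\hat V_3={}&g_3^4T^2\big[-184L^3+868L^2+(32\zeta_3-\tfrac{5642}3)L\big]\\
&+g_3^2y^2T^2\big[60L^3-360L^2+(814+12\pi^2+240\zeta_3)L\big]\\
&+y^4T^2\big[-\tfrac94L^3+(135+81\ell)L^2-(\tfrac{6873}8+\tfrac{39}4\pi^2+36\zeta_3+54\ell)L\big]+\dots
\end{aligned} \tag{24}$$

The dots are independent of $L$ and drop out, because $A=2\partial_L\hat V$ and $DA=(8\partial_L+4\partial_L^2)\hat V$ at fixed $\ell$.

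The derivatives with respect to $v$ follow from $v\partial_v(T,H,G)=(2T,\,3H-3G,\,H-G)$. To the accuracy needed,

$$\begin{aligned}
vA_{1,v}&=-24T^2+3H(H-G),\\
vA_{2,v}&=g_3^2T^2(384L-320)+y^2T^2(156-72L)+y^2TH(42-72L-90\ell),\\
v^2\hat V_{1,vv}&=-12T^2(3L-1)+H^2(6L+6\ell-\tfrac32).
\end{aligned} \tag{25}$$

The part of $DA_2-A_{1,v}^2/H$ that is linear in $G$ is $y^2TG(72L-132)$. Hence

$$\Sigma_3=DA_3+6y^4T^2(L-1)(72L-132)-\frac{2A_{1,v}A_{2,v}}H+\frac{A_{1,v}^2\hat V_{1,vv}}{H^2}. \tag{26}$$

Inserting eqs. (24) and (25), with $v^2=2T/y^2$, we obtain

$$\begin{aligned}
\frac{\Sigma_3}{T^2}={}&g_3^4\big[-4416L^2+9472L-\tfrac{24304}3+256\zeta_3\big]\\
&+g_3^2y^2\big[1440L^2-4320L+3632+96\pi^2+1920\zeta_3\big]\\
&+y^4\big[378L^2+1314L-4641-78\pi^2-288\zeta_3+(1296L-1080)\ell\big]\\
&+\frac{y^2T}H\big[g_3^2(9216L-7680)+y^2(3744-1728L)\big]-1728\,\frac{y^4T^2}{H^2}(3L-1).
\end{aligned} \tag{27}$$

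As a check, $d\Sigma/d\ln\mu$ must vanish at order $\kappa^3$. This involves the one-loop running of $\Sigma_2$ and the two-loop term $-216g_3^4+32g_3^2y^2-\frac{21}2y^4$ of $d\ln T/d\ln\mu$ in $\Sigma_1$. The cancellation holds for each of the six coupling structures in eq. (27). In the $y^4T^2$ term, for example, the running produces $1512L+2628+2592\ell$, which is twice the $L$ derivative of the third line.

For the numerical values we use the reference point of ref. [22], which corresponds to $M_t=173.1$ GeV, $M_h=125.1$ GeV and $\alpha_s(M_Z)=0.1181$. There, as here, $v$ minimizes the resummed Landau-gauge potential. At $\mu=173.1$ GeV the parameters are

$$v=246.601\ {\rm GeV},\qquad m^2=-(92.879\ {\rm GeV})^2,\qquad\lambda_1=0.126038,$$
$$y=0.934801,\qquad g_3=1.163624,\qquad g=0.647660,\qquad g'=0.358539 .$$

They give $T=26570$ GeV$^2$, $H=14367.5$ GeV$^2$, $L=-0.1202$ and $\ell=-0.6148$. In units of $10^{10}$ GeV$^4$, $\Sigma_2$ receives $-3.88$ from $b_2v^4$, $-17.11$ from the $\dot x_i$ terms and $-27.21$ from mixing. The mixing term is thus the largest two-loop effect. The five terms of eq. (27) are $-16493$, $8788$, $-3932$, $-13648$ and $6140$. Order by order we find:

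| loops $k$ | $\kappa^{k-1}\Sigma_k$ in $10^9$ GeV$^4$ | $M_c$ through this order |
|---|---|---|
| 1 | $-15.626$ | 225.9 GeV |
| 2 (complete) | $-3.053$ | 236.2 GeV |
| 3 (leading) | $-0.542$ | 237.9 GeV |

The scalon mass at small mixing is therefore

$$M_s^2=\frac{3}{8\pi^2w^2}\left[M_X^4-(237.9\ {\rm GeV})^4\right]. \tag{28}$$

We have not computed the three-loop terms suppressed by $\lambda_1$, $g^2$ or $g'^2$. The convergence of the table suggests a remaining error in $M_c$ below 1 GeV, but this is an estimate and not a bound. A change in the top mass shifts $M_c$ by about $1.5\,\delta M_t$, and finite mixing shifts it by a relative amount $O(\kappa r)$. Near the limit the corrections to the spectrum are large. At $M_X=250$ GeV, eq. (28) gives a value of $M_s^2$ that is 28% above the one-loop result with pole masses and 46% below the one with running masses.

In conclusion, the two-loop pole mass of the scalon is fixed by the two-loop quartic $\beta$ functions and by one-loop quantities, in any perturbative theory with a single flat direction up to symmetry. For the next-to-minimal Coleman-Weinberg model we have given it explicitly, for a scalon either lighter or heavier than the Higgs boson. At small mixing the SM enters the prediction through one constant $M_c$. Its two-loop and leading three-loop terms remove the 15 GeV ambiguity of the one-loop limit and give $M_X\gtrsim238$ GeV. The same constant governs any hidden sector whose interactions all vanish as $w\to\infty$, where the condition for a minimum reads $\sum_{\rm hidden}n_iM_i^4>3M_c^4$.
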